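\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[Symmetry and uniqueness of the Coleman--De Luccia bounce]{Symmetry and uniqueness of the Coleman--De Luccia bounce in $n$ dimensions \`a la Robinson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coleman and De Luccia computed the decay rate of a false vacuum in the presence of gravity under the assumption that the relevant solution of the Euclidean Einstein-scalar field equations, the bounce, is $O(4)$-symmetric. We prove this assumption for the decay of Minkowski space, for every quartic potential that is bounded below and at any strength of gravity. In fact, there is at most one bounce, and no hypothesis on its action or its topology is needed. The result extends to all dimensions $n\geq3$ and to all potentials that satisfy an explicit differential inequality. The proof carries the higher dimensional Robinson identity of Cederbaum, Cogo, Leandro, and dos Santos over from static black holes to scalar fields and combines it with the positive mass theorem.
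\end{abstract}

\maketitle

\noindent\emph{Mathematics Subject Classification (2020)}: 53C24, 53C21, 83C15, 35B06\\
\emph{Keywords}: False vacuum decay, bounce, Einstein-scalar field equations, Robinson identity, $T$-tensor, positive mass theorem.

\section{Introduction and results}\label{sec:intro}

A scalar field that rests in a local minimum of its potential $V$ can decay by nucleating bubbles. Coleman~\cite{Coleman} showed that the decay rate is governed by a \emph{bounce}, a non-constant solution of the Euclidean field equation which approaches the local minimum at infinity. Without gravity, the symmetry of bounces is well understood. Coleman, Glaser, and Martin~\cite{CGM} proved by symmetrization that the bounce of least action is spherically symmetric (see \cite{Blum} for several fields). Gidas, Ni, and Nirenberg~\cite{GNN} treated all positive solutions by moving planes.

In 1980, Coleman and De Luccia~\cite{CDL} included gravity. In units with $8\pi G=1$, the action
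\[
\int_M\left(-\tfrac12\scal+\tfrac12\|\nabla\phi\|^2+V(\phi)\right)
\]
for a Riemannian manifold $(M^n,g)$ and a function $\phi$ leads to the equations
\begin{align}
\Ric&=d\phi\otimes d\phi+\tfrac{2}{n-2}V(\phi)\,g,\label{eq:Ric}\\
\Delta\phi&=V'(\phi).\label{eq:phi}
\end{align}
Coleman and De Luccia assumed that the bounce remains spherically symmetric, and pointed out that they had no proof of this. Their assumption has been the starting point of the subject ever since. Neither symmetrization nor reflection is available to justify it, because the metric and the manifold are now unknowns. Positive energy theorems rule out decay for certain potentials~\cite{Boucher,Townsend}. Solutions with less symmetry have been compared with the symmetric ones in examples~\cite{MW}, and a holographic argument has been proposed for anti-de Sitter vacua~\cite{OSY}. We are not aware of a proof of symmetry for any potential that admits a bounce.

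\emph{The goal of this paper} is to give such a proof when the false vacuum is Minkowski space. We therefore always assume that $V\colon\R\to\R$ is smooth, with
\begin{equation}\label{eq:V0}
V(0)=V'(0)=0,\qquad V''(0)>0.
\end{equation}
A \emph{bounce} is a complete, asymptotically flat solution $(M^n,g,\phi)$ of \eqref{eq:Ric}, \eqref{eq:phi} such that $\phi\not\equiv0$ and $\phi\to0$ at infinity, see Definition~\ref{def:bounce}. It may have any topology and any finite number of ends. We call it \emph{spherically symmetric} if $M$ can be identified with $\R^n$ so that $g$ is a radial multiple of the Euclidean metric and $|\phi|$ is a strictly decreasing function of the radius. Two bounces are \emph{isometric} if there is an isometry that carries one scalar field to the other.

\begin{theorem}[Quartic potentials]\label{thm:quartic}
Let $n=4$ and $V(t)=a_2t^2+a_3t^3+a_4t^4$ with $a_2>0$, $a_3\in\R$, and $a_4\geq0$. Then every bounce for $V$ is spherically symmetric, and any two bounces for $V$ are isometric.
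\end{theorem}

\begin{remark}[Consequences]
Changing Newton's constant only rescales the coefficients of $V$, so gravity is not assumed to be weak. The walls are not assumed to be thin. Whenever the $O(4)$-symmetric bounce of \cite{CDL} exists, it is the only bounce and hence the one of least action. Whenever gravity is strong enough to prevent its existence, there is no bounce at all.
\end{remark}

Theorem~\ref{thm:quartic} follows from a result for a larger class of potentials in all dimensions.

\begin{definition}[Admissible potentials]\label{def:adm}
A potential $V$ with \eqref{eq:V0} is \emph{admissible on $(0,t_1)$}, where $0<t_1\leq\infty$, if there is $t_0\in(0,t_1)$ such that $V'>0$ on $(0,t_0)$ and $V'<0$ on $(t_0,t_1)$, and if
\begin{equation}\label{eq:adm}
VV''\leq\frac{n+2}{2n}\,(V')^2+\frac{n}{2(n-1)}\,V^2\qquad\text{on }(0,t_1).
\end{equation}
\end{definition}

Here $t_0$ is the top of the barrier and $t_1$ is typically the true vacuum. Inequality \eqref{eq:adm} holds if $|V|^{\frac{n-2}{2n}}$ is concave between consecutive zeros of $V$. In particular, it holds for polynomials of degree at most $\frac{2n}{n-2}$ with only real roots.

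\begin{theorem}[Symmetry and uniqueness]\label{thm:main}
Let $n\geq3$ and let $V$ be admissible on $(0,t_1)$. Then every bounce $(M^n,g,\phi)$ with $0\leq\phi<t_1$ is spherically symmetric, and any two such bounces are isometric.
\end{theorem}

Our starting point is the treatment of static black holes by Cederbaum, Cogo, Leandro, and dos Santos~\cite{CCLS}, which extends Robinson's identity~\cite{Robinson} to higher dimensions. They express the divergence of a suitably weighted vector field, built from the lapse function, as a sum of two squares. One square is the norm of their $T$-tensor, and the other measures the deviation of the gradient of the lapse from its Schwarzschild value. We let the scalar field take over the role of the lapse. The role of the Schwarzschild solution is taken over by the solutions $(w,h)$, with $w>0$, of the \emph{comparison system}
\begin{equation}\label{eq:system}
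ww'=(n-1)hw+V',\qquad wh'=h^2+\frac{w^2}{n-1}+\frac{2V}{N},\qquad N:=(n-1)(n-2).
\end{equation}
For a rotationally symmetric solution of \eqref{eq:Ric}, \eqref{eq:phi}, $w(t)$ is the value of $\|\nabla\phi\|$ on the level set $\{\phi=t\}$ and $(n-1)h(t)$ is its mean curvature. Given a trace-free symmetric $2$-tensor $B$, we define as in~\cite{CCLS}
\begin{equation}\label{eq:T}
T[B]_{ijk}:=\frac{n-1}{n-2}\left(B_{ik}\nabla_j\phi-B_{jk}\nabla_i\phi\right)-\frac{1}{n-2}\left(B_{il}\nabla^l\phi\,g_{jk}-B_{jl}\nabla^l\phi\,g_{ik}\right).
\end{equation}
We write $T:=T[(\nabla^2\phi)^\circ]$, where $\circ$ denotes the trace-free part.

\begin{theorem}[Robinson identity for scalar fields]\label{thm:identity}
Let $(M^n,g,\phi)$, $n\geq3$, solve \eqref{eq:Ric}, \eqref{eq:phi}, and let $(w,h)$ solve \eqref{eq:system} on an interval $J$. Set $\beta:=(w'+h)/w$ and let $F>0$ solve $F'=-2\beta F$. On $\phi^{-1}(J)$, with all functions of $t$ evaluated at $t=\phi$, define
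\begin{gather*}
q:=w^2-\|\nabla\phi\|^2,\qquad H:=\left(\nabla^2\phi-\beta\,d\phi\otimes d\phi\right)^\circ,\\
\gamma:=2(n-1)\beta hw-2\|\nabla\phi\|^2-\tfrac{2(n-1)}{n}\beta^2q.
\end{gather*}
Then
\begin{align}
\diver\left(F\,\nabla q\right)+\gamma Fq&=-2F\,\|H\|^2,\label{eq:identity}\\
2\|\nabla\phi\|^2\,\|H\|^2&=\frac{(n-2)^2}{(n-1)^2}\|T\|^2+\frac{n}{2(n-1)}\left\|\nabla q-\tfrac{2(n-1)}{n}\beta q\,\nabla\phi\right\|^2.\label{eq:squares}
\end{align}
\end{theorem}

In contrast to the vacuum case, the identity has a term of order zero whose sign we do not control, so we do not integrate it. Instead, we use it as a strong comparison principle and slide solutions of \eqref{eq:system} down onto a given bounce. This produces the following estimate, which does not require admissibility.

\begin{theorem}[Gradient estimate]\label{thm:gradient}
Suppose that $V$ has a bounce with $\phi\geq0$ and $\max\phi=b$. Then there are a solution $(w,h)$ of \eqref{eq:system} on $(0,b)$ and a constant $C$ with
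\begin{equation}\label{eq:profile}
h\geq0,\qquad 0\leq w^2-2V\leq Nh^2,\qquad w\leq Ct,\qquad w^2\leq C(b-t),
\end{equation}
such that every bounce for $V$ with $0\leq\phi\leq b$ satisfies
\begin{equation}\label{eq:gradient}
\|\nabla\phi\|\leq w(\phi)\qquad\text{on }\{\phi<b\}.
\end{equation}
\end{theorem}

For admissible potentials, \eqref{eq:gradient} yields a conformal metric with non-negative scalar curvature and zero mass. The positive mass theorem then forces equality.

\begin{theorem}[Rigidity]\label{thm:rigidity}
Let $V$ be admissible on $(0,t_1)$ and let $b\in(t_0,t_1)$. Let $(w,h)$ be a solution of \eqref{eq:system} on $(0,b)$ satisfying \eqref{eq:profile}, and let $(M,g,\phi)$ be a bounce with $0\leq\phi\leq b$ satisfying \eqref{eq:gradient}. Then the bounce is spherically symmetric and $\max\phi=b$. Away from the center, with $t=\phi$,
\begin{equation}\label{eq:metric}
g=\frac{dt^2}{w(t)^2}+r(t)^2g_{\Sph^{n-1}},\qquad\text{where}\quad\frac1{r^2}=h^2-\frac{w^2-2V}{N}.
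\end{equation}
\end{theorem}

The combination of a Robinson type gradient estimate with a conformal application of the positive mass theorem comes from the theory of static fluid stars, see Beig and Simon~\cite{BS} and Lindblom and Masood-ul-Alam~\cite{LM}. We compare our argument with theirs in Section~\ref{sec:discussion}, where we also list the cases of the symmetry problem that we do not settle.

\subsection*{Structure of the paper}
Section~\ref{sec:prelims} contains the definitions, the results we quote, and elementary facts about bounces and about \eqref{eq:system}. Theorems~\ref{thm:identity} and~\ref{thm:gradient} are proved in Sections~\ref{sec:identity} and~\ref{sec:gradient}. In Section~\ref{sec:rigidity}, we prove Theorem~\ref{thm:rigidity} and deduce Theorems~\ref{thm:main} and~\ref{thm:quartic}. Section~\ref{sec:discussion} relates the proof to earlier work.

\section{Preliminaries}\label{sec:prelims}

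Throughout, $n\geq3$ and $v:=\|\nabla\phi\|^2$. The letters $C$ and $c$ denote positive constants that may change from line to line. Taking the trace of \eqref{eq:Ric} gives
\begin{equation}\label{eq:scal}
\scal=v+\tfrac{2n}{n-2}V(\phi).
\end{equation}

\subsection{Bounces and their asymptotics}

\begin{definition}[Bounces]\label{def:bounce}
A smooth, complete, connected Riemannian manifold $(M^n,g)$ without boundary is \emph{asymptotically flat} if the complement of a compact set consists of finitely many ends, at least one, with the following property. Each end is diffeomorphic to the exterior of a ball in $\R^n$, and in these coordinates
\[
g_{ij}=\delta_{ij}+O_2(|x|^{-\tau})\qquad\text{for some }\tau>\tfrac{n-2}2.
\]
Here $O_2$ means that the first and second derivatives decay one and two orders faster, respectively. A \emph{bounce} is an asymptotically flat manifold with a smooth function $\phi\not\equiv0$ that tends to $0$ in every end and satisfies \eqref{eq:Ric}, \eqref{eq:phi}.
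\end{definition}

We may and will assume $\tau<n-2$. We quote three results about an asymptotically flat manifold with integrable scalar curvature. In them, $m$ is the ADM mass of an end, $S_\rho=\{|x|=\rho\}$ has outward unit normal $\nu$, and
\[
P:=-c_n\Delta+\scal,\qquad c_n:=\tfrac{4(n-1)}{n-2},
\]
is the conformal Laplacian.

\begin{enumerate}[(A)]
\item \emph{Positive mass theorem.} If $\scal\geq0$, then every end has $m\geq0$. If in addition some end has $m=0$, then $(M,g)$ is Euclidean space. For $n\leq7$, and in particular for $n=4$, this is due to Schoen and Yau~\cite{SY1,SY2,Schoen}, and for spin manifolds to Witten~\cite{Witten}. For the remaining cases, see \cite{SY3,BHHSZ,BW}.

\item \emph{Mass in terms of curvature}~\cite{MT}. One has
\[
m=-\frac{1}{N|\Sph^{n-1}|}\lim_{\rho\to\infty}\int_{S_\rho}\left(\Ric-\tfrac12\scal g\right)(x^i\partial_i,\nu).
\]

\item \emph{Scalar-flat conformal metrics}~\cite{CB,Maxwell,DM}. Suppose that
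\[
\int_M\left(c_n\|\nabla\psi\|^2+\scal\psi^2\right)\geq c\,\|\psi\|^2_{L^{2n/(n-2)}}
\]
for some $c>0$ and all $\psi\in C_c^\infty(M)$. Then there is a smooth function $u_0>0$ with $Pu_0=0$ and $u_0=1+O(|x|^{-\tau})$ in every end.
\end{enumerate}

\begin{lemma}[Asymptotics]\label{lem:asymptotics}
On a bounce, $\phi$, $\nabla\phi$, and $\nabla^2\phi$ decay exponentially, and every end has mass zero.
\end{lemma}

\begin{proof}
Near infinity, $\Delta\phi=k\phi$ for a function $k\geq\frac12V''(0)$. If $\epsilon>0$ is small, then $\Delta e^{-\epsilon|x|}\leq k\,e^{-\epsilon|x|}$ for large $|x|$. The maximum principle gives $|\phi|\leq Ce^{-\epsilon|x|}$, and interior estimates give the same bound for the derivatives. By \eqref{eq:Ric}, the Ricci curvature decays exponentially, so $m=0$ by (B).
\end{proof}

\begin{lemma}[Range and gradient of $\phi$]\label{lem:basic}
Let $(M,g,\phi)$ be a bounce with $\phi\geq0$ and set $b:=\max\phi$.
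\begin{enumerate}[(i)]
\item We have $\phi>0$ and $V'(b)<0$, and the set $\{\phi=b\}$ has measure zero.
\item $V$ is negative somewhere on $(0,b]$.
\item For each $t\in(0,b)$, there is a point with $\phi=t$ and $\nabla\phi\neq0$.
\item There is no constant $C$ such that $v\leq2V(\phi)+C\phi^4$ on $M$.
\end{enumerate}
In particular, if $V$ is admissible on $(0,t_1)$ and $b<t_1$, then $b>t_0$ and $V(b)<0$.
\end{lemma}

\begin{proof}
(i) The strong maximum principle gives $\phi>0$. At a maximum point, $V'(b)=\Delta\phi\leq0$. If $V'(b)=0$, then $|\Delta(b-\phi)|\leq C(b-\phi)$, and the strong maximum principle gives $\phi\equiv b$, which is absurd. On $\{\phi=b\}$, we thus have $\nabla\phi=0$ and $\nabla^2\phi\neq0$. Hence this set is locally contained in a smooth hypersurface.

(ii) Otherwise $\scal\geq v\geq0$ by \eqref{eq:scal}. By Lemma~\ref{lem:asymptotics} and (A), $g$ is flat. Hence $v\equiv0$ and $\phi\equiv0$.

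(iii) Put $\psi:=\phi-t$ if $V'(t)\leq0$, and $\psi:=t-\phi$ otherwise. In both cases, $\Delta\psi\leq C\psi$ on the non-empty, proper open subset $\{\psi>0\}$ of $M$. Choose a small geodesic ball in this set whose closure meets $\{\psi=0\}$. By the Hopf lemma, $\nabla\psi\neq0$ at a point of contact.

(iv) Suppose that there is such a constant. By \eqref{eq:V0}, near infinity we have
\[
\Delta\log\phi=\frac{V'(\phi)}{\phi}-\frac{v}{\phi^2}\geq-C\phi,\qquad\Delta\phi\geq\tfrac12V''(0)\,\phi.
\]
Thus, for suitable $C_1$ and large $\rho$, the function $\psi:=\log\phi+C_1\phi$ is subharmonic on the part $\{|x|\geq\rho\}$ of an end, and it tends to $-\infty$. The function $|x|^{-1/2}$ is superharmonic there if $\rho$ is large enough, because $n\geq3$. For every $L>0$, the maximum principle gives
\[
\psi\leq\max_{S_\rho}\psi-L\left(1-(\rho/|x|)^{1/2}\right)\qquad\text{on }\{|x|\geq\rho\}.
\]
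Letting $L\to\infty$ at a point with $|x|>\rho$ yields a contradiction.

The last claim follows from (i), (ii), and the signs of $V'$ in Definition~\ref{def:adm}.
\end{proof}

Our conformal factor will a priori only be Lipschitz continuous at the maximum points of $\phi$. We therefore use (A) in the following form.

\begin{lemma}[Supersolutions are solutions]\label{lem:pmt}
Let $(M,g,\phi)$ be a bounce and let $u\geq1$ be a Lipschitz function on $M$. Suppose that $u$ is smooth near infinity, that $u-1$ and $\nabla u$ decay exponentially, and that $Pu\geq0$ in the sense of distributions. Then $u$ is smooth, $Pu=0$, and $(M,u^{\frac4{n-2}}g)$ is isometric to Euclidean space.
\end{lemma}

\begin{proof}
The distribution $Pu$ is a non-negative measure $\mu$. For $\psi\in C_c^\infty(M)$, write $\psi=u\chi$. Then
\[
\int_M\left(c_n\|\nabla\psi\|^2+\scal\psi^2\right)=c_n\int_Mu^2\|\nabla\chi\|^2+\int_Mu\chi^2\,d\mu\geq c_n\int_M\|\nabla\chi\|^2.
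\]
Since $u$ is bounded, the Sobolev inequality of $(M,g)$ shows that (C) applies. Let $u_0$ be the function it provides. As $\scal$ and $\nabla\scal$ decay exponentially, Schauder estimates give $u_0=1+O_2(|x|^{-\tau})$. Hence $u_0^{4/(n-2)}g$ is asymptotically flat and scalar-flat. Since $g$ has mass zero, the mass of this metric in the $j$-th end is
\[
m_j=-\frac{2}{(n-2)|\Sph^{n-1}|}\lim_{\rho\to\infty}\int_{S_\rho}\nu(u_0),
\]
and $m_j\geq0$ by (A). Green's formula and the decay of $u$ give
\[
\int_Mu_0\,d\mu=c_n\sum_j\lim_{\rho\to\infty}\int_{S_\rho}\left(u\,\nu(u_0)-u_0\,\nu(u)\right)=-2(n-1)|\Sph^{n-1}|\sum_jm_j\leq0.
\]
Thus $\mu=0$. By elliptic regularity, $u$ is smooth and $\nabla^2u$ decays exponentially as well. So $u^{4/(n-2)}g$ is scalar-flat and asymptotically flat with mass zero, and (A) finishes the proof.
\end{proof}

\subsection{The comparison system}

For a solution of \eqref{eq:system}, we write
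\[
W:=w^2,\qquad\mathcal K:=h^2-\frac{W-2V}{N}.
\]
It follows directly from \eqref{eq:system} that
\begin{equation}\label{eq:derived}
(W-2V)'=2(n-1)hw,\qquad h'=\frac{w}{n-2}+\frac{\mathcal K}{w},\qquad\mathcal K'=\frac{2h}{w}\,\mathcal K.
\end{equation}
In particular, $\mathcal K$ has a fixed sign or vanishes identically. If $\mathcal K\geq0$, then $\omega:=\sqrt{\mathcal K}$ is smooth and $\omega'=h\omega/w$.

\begin{lemma}[Continuation]\label{lem:ode}
Let $b,\varepsilon>0$ and $\eta\geq\varepsilon/\sqrt N$. Let $(w,h)$ be the solution of \eqref{eq:system} with $w(0)=\varepsilon$ and $h(0)=\eta$, and let $[0,b_\eta)$ be its maximal interval of existence with $w>0$. Then $\mathcal K\geq0$, and $h$ and $W-2V$ are positive and increasing. If $b_\eta\leq b$, then
\begin{equation}\label{eq:vanish}
W(t)\leq C_0\,(b_\eta-t),\qquad\text{where }C_0:=2\max_{[0,b]}|V'|.
\end{equation}
\end{lemma}

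\begin{proof}
We have $\mathcal K(0)\geq0$, so the first claims follow from \eqref{eq:derived}. Let $b_\eta\leq b$ and suppose that $\inf w>0$. If $\omega\not\equiv0$, then
\[
\left(\log w-(n-1)\log\omega\right)'=V'/W
\]
is bounded. Thus $\omega\leq Cw^{1/(n-1)}\leq Cw$ in any case, and therefore $h^2=\omega^2+(W-2V)/N\leq CW$. By \eqref{eq:system}, $w'/w$ is bounded. Hence $w$ and $h$ are bounded, and the solution extends beyond $b_\eta$. This contradiction shows that $\liminf_{t\to b_\eta}W=0$. As $W'\geq2V'\geq-C_0$, we obtain \eqref{eq:vanish}.
\end{proof}

\section{The divergence identity}\label{sec:identity}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Set $\lambda:=ww'=W'/2$ and $\alpha:=-hw$. In the rotationally symmetric case, these are the radial and tangential eigenvalues of $\nabla^2\phi$. By \eqref{eq:system} and the definition of $\beta$,
\begin{equation}\label{eq:lambda}
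\lambda+(n-1)\alpha=V',\qquad\lambda-\alpha=\beta W,\qquad\lambda'=V''+\frac{2V}{n-2}+W-(n-1)\alpha\beta.
\end{equation}
The tensor $\widehat H:=\nabla^2\phi-\alpha g-\beta\,d\phi\otimes d\phi$ has trace-free part $H$. Using \eqref{eq:phi} and $\nabla q=2\lambda\nabla\phi-\nabla v$, we find
\begin{equation}\label{eq:Hhat}
\tr\widehat H=\beta q,\qquad\widehat H(\nabla\phi,\cdot)=-\tfrac12\,dq+\beta q\,d\phi.
\end{equation}
Expanding the square and using $v+q=W$ gives
\begin{align*}
\|\nabla^2\phi\|^2&=\|\widehat H\|^2+2\alpha\beta q-\beta\langle\nabla q,\nabla\phi\rangle+2\beta^2qv+n\alpha^2+2\alpha\beta v+\beta^2v^2\\
&=\|H\|^2-\beta\langle\nabla q,\nabla\phi\rangle+\lambda^2+(n-1)\alpha^2-\tfrac{n-1}{n}\beta^2q^2.
\end{align*}
By \eqref{eq:Ric} and \eqref{eq:phi}, the Bochner formula reads
\[
\tfrac12\Delta v=\|\nabla^2\phi\|^2+\left(V''+\frac{2V}{n-2}+v\right)v.
\]
Moreover, $\frac12\Delta(W(\phi))=\lambda'v+\lambda V'$. We subtract these equations and use \eqref{eq:lambda} to obtain
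\begin{align*}
\tfrac12\Delta q&=qv-(n-1)\alpha\beta v+\lambda^2+(n-1)\alpha\lambda-\|\nabla^2\phi\|^2\\
&=\beta\langle\nabla q,\nabla\phi\rangle+\left(v+(n-1)\alpha\beta+\tfrac{n-1}{n}\beta^2q\right)q-\|H\|^2.
\end{align*}
Multiplication by $2F$ gives \eqref{eq:identity}.

Squaring \eqref{eq:T} shows, as in \cite[Section 3]{CCLS}, that every trace-free $B$ satisfies
\[
\|T[B]\|^2=\frac{2(n-1)}{(n-2)^2}\left((n-1)\,v\,\|B\|^2-n\,\|B(\nabla\phi,\cdot)\|^2\right).
\]
This vanishes for $B=(d\phi\otimes d\phi)^\circ$, so $T=T[H]$ by linearity. By \eqref{eq:Hhat}, we have $H(\nabla\phi,\cdot)=-\frac12dq+\frac{n-1}{n}\beta q\,d\phi$. Taking $B=H$ now gives \eqref{eq:squares}.
\end{proof}

By \eqref{eq:identity}, $q$ is a supersolution of a linear elliptic equation with smooth coefficients, also at the critical points of $\phi$. The strong maximum principle for non-negative supersolutions needs no sign condition on the term of order zero. We thus obtain the following.

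\begin{lemma}[Strong comparison]\label{lem:comparison}
In the setting of Theorem~\ref{thm:identity}, suppose that $q\geq0$ on a connected open subset of $\phi^{-1}(J)$. Then either $q>0$ or $q\equiv0$ on this set.\qed
\end{lemma}

\section{The gradient estimate}\label{sec:gradient}

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
We refer to the bounce with $\max\phi=b$ as the \emph{given} bounce. Fix $\varepsilon>0$. For $\eta\geq\varepsilon/\sqrt N$, let $(w_\eta,h_\eta)$ be the solution from Lemma~\ref{lem:ode}, defined on $[0,b_\eta)$.

\smallskip
\emph{Step 1: Sliding.} We have $h_\eta\geq\eta$, so on $[0,b]\cap[0,b_\eta)$,
\[
w_\eta'\geq(n-1)\eta-\frac{C_0}{2w_\eta}.
\]
If $(n-1)\eta\varepsilon\geq C_0$, it follows that $w_\eta(t)\geq\varepsilon+\frac{n-1}2\eta t$ there, and hence $b_\eta>b$ by \eqref{eq:vanish}. We may therefore define
\[
\eta_*:=\inf\left\{\eta\geq\varepsilon/\sqrt N\,:\,b_{\eta'}>b\text{ for all }\eta'\geq\eta\right\}.
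\]

Consider any bounce with $0\leq\phi\leq b$. Let $I$ be the set of $\eta>\eta_*$ for which $q_\eta:=w_\eta(\phi)^2-v\geq0$ on $M$. Since $\phi>0$ and $v\to0$ at infinity, there is a constant $L$ with $\sqrt v\leq\varepsilon+L\phi$. So $I$ contains all large $\eta$. By continuous dependence on the initial data, $I$ is closed in $(\eta_*,\infty)$.

If $\eta\in I$, then $q_\eta\to\varepsilon^2$ at infinity, so $q_\eta>0$ by Lemma~\ref{lem:comparison}. Hence $\inf_Mq_\eta>0$. As $w_\eta$ depends continuously on $\eta$ in $C^0([0,b])$, the set $I$ is also open. Thus $I=(\eta_*,\infty)$.

Write $(w^\varepsilon,h^\varepsilon)$ for the solution with $\eta=\eta_*$, and $b^\varepsilon:=b_{\eta_*}$. Letting $\eta\downarrow\eta_*$ shows that
\begin{equation}\label{eq:eps}
\|\nabla\phi\|\leq w^\varepsilon(\phi)\qquad\text{on }\{\phi<b^\varepsilon\}
\end{equation}
for every bounce with $0\leq\phi\leq b$.

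\smallskip
\emph{Step 2: We have $b^\varepsilon=b$ for all small $\varepsilon$.} Suppose that $b^\varepsilon<b$. By \eqref{eq:vanish} and \eqref{eq:eps}, the given bounce satisfies $v\leq C_0(b^\varepsilon-\phi)$ on $\{\phi<b^\varepsilon\}$. This fails near the point that Lemma~\ref{lem:basic}(iii) provides for $t=b^\varepsilon$. Hence $b^\varepsilon\geq b$.

Suppose next that $b^\varepsilon>b$. The condition $b_\eta>b$ is open in $\eta$, so $\eta_*=\varepsilon/\sqrt N$. This means that $\mathcal K\equiv0$. By \eqref{eq:derived} and \eqref{eq:V0},
\[
(n-2)(h^\varepsilon)'=w^\varepsilon=\sqrt{2V+N(h^\varepsilon)^2}\leq C(t+h^\varepsilon)\qquad\text{on }[0,b],
\]
where $C$ does not depend on $\varepsilon$. Gronwall's inequality gives $h^\varepsilon\leq C(\varepsilon+t^2)$. By \eqref{eq:eps}, the given bounce then satisfies
\[
v\leq2V(\phi)+C(\varepsilon+\phi^2)^2\qquad\text{on }M.
\]
By Lemma~\ref{lem:basic}(iv), this cannot happen along a sequence $\varepsilon\to0$.

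\smallskip
\emph{Step 3: The limit $\varepsilon\to0$.} In this step, $\varepsilon$ is small and all constants are independent of it. By Step 2 and \eqref{eq:vanish},
\[
(w^\varepsilon)^2\leq C_0(b-t)\qquad\text{on }[0,b).
\]
By Lemma~\ref{lem:basic}(iii), each $t\in(0,b)$ has a neighborhood of values that the given $\phi$ attains at points where $v$ is bounded away from zero. By \eqref{eq:eps}, $w^\varepsilon$ is therefore uniformly bounded below on compact subsets of $(0,b)$.

Let $0<s<s'<b$. Since $h^\varepsilon$ is increasing and $(w^\varepsilon)^2-2V$ is positive, \eqref{eq:derived} gives
\[
2(n-1)\,h^\varepsilon(s)\int_s^{s'}w^\varepsilon\,dt\leq w^\varepsilon(s')^2-2V(s')\leq C.
\]
So $h^\varepsilon$ is uniformly bounded on $[0,s]$ for every $s<b$.

Now fix $s$ so small that $V\geq ct^2$ on $[0,s]$. On this interval, $w^\varepsilon\geq\sqrt{2V}\geq ct$. Hence $(w^\varepsilon)'=(n-1)h^\varepsilon+V'/w^\varepsilon\leq C$, and so $w^\varepsilon\leq\varepsilon+Ct$.

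These bounds and \eqref{eq:system} show that, along a sequence $\varepsilon\to0$, the pairs $(w^\varepsilon,h^\varepsilon)$ converge in $C^\infty_{\mathrm{loc}}(0,b)$ to a solution $(w,h)$ of \eqref{eq:system} with $w>0$. By the above and Lemma~\ref{lem:ode}, the limit satisfies \eqref{eq:profile}. Finally, \eqref{eq:gradient} follows from \eqref{eq:eps}.
\end{proof}

\section{Recovering the spherical geometry}\label{sec:rigidity}

Let $V$, $b$, and $(w,h)$ be as in Theorem~\ref{thm:rigidity}. By \eqref{eq:profile}, we have $\mathcal K\geq0$ and $0\leq\omega\leq h$. On $(0,b)$, we define
\begin{equation}\label{eq:ZD}
Z:=N\,\frac{h-\omega}{w},\qquad D:=nV-ZV'.
\end{equation}
The function $Z$ will be a multiple of the logarithmic derivative of the conformal factor, and $D$ will determine the sign of the conformal scalar curvature.

\begin{lemma}[The equation for $Z$]\label{lem:Z}
On $(0,b)$, we have $Z>0$ and $Z^2W\leq N(W-2V)$, as well as
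\begin{equation}\label{eq:Z}
Z'=\frac{n-2}{2}-\frac{Z^2}{2(n-1)}+\frac DW.
\end{equation}
\end{lemma}

\begin{proof}
Put $\zeta:=h-\omega\geq0$. By \eqref{eq:derived},
\[
\zeta'=\frac{w}{n-2}-\frac{\omega\zeta}{w}.
\]
At a zero of $\zeta$, we would have $\zeta'>0$, which is incompatible with $\zeta\geq0$. Hence $Z>0$. Since $N\zeta(h+\omega)=W-2V$, we also get $Z^2W=N^2\zeta^2\leq N(W-2V)$. Next, \eqref{eq:system} gives
\[
Z'=n-1-\frac{N\zeta\left(\omega+(n-1)h\right)+ZV'}{W}.
\]
We insert $\omega+(n-1)h=\frac n2(h+\omega)+\frac{n-2}2\zeta$ and find
\[
Z'=n-1-\frac n2\,\frac{W-2V}{W}-\frac{n-2}{2N}Z^2-\frac{ZV'}{W}.
\]
This is \eqref{eq:Z}.
\end{proof}

The next lemma is the only place where \eqref{eq:adm} is used.

\begin{lemma}[The sign of $D$]\label{lem:D}
We have $D\geq0$ on $(0,b)$ and $D(t_0)>0$. Moreover, $Z=O(t)$ as $t\to0$.
\end{lemma}

\begin{proof}
First, $D(t_0)=nV(t_0)>0$. On each of the intervals $(0,t_0)$ and $(t_0,b)$, put
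\[
K:=\frac{V}{V'},\qquad y:=nK-Z=\frac{D}{V'}.
\]
Since $K'=1-VV''/(V')^2$, inequality \eqref{eq:adm} says that
\[
nK'\geq\frac{n-2}{2}-\frac{(nK)^2}{2(n-1)}.
\]
Subtracting \eqref{eq:Z}, we obtain
\[
y'\geq-ay,\qquad\text{where }a:=\frac{nK+Z}{2(n-1)}+\frac{V'}{W}.
\]
Thus $ye^A$ is non-decreasing on each interval, where $A$ is a primitive of $a$.

Consider $(0,t_0)$. Here $V>0$ and $K>0$, and $Z\leq\sqrt N$ by Lemma~\ref{lem:Z}. As $t\to0$, we have $K=O(t)$, so $y$ stays bounded. By \eqref{eq:V0} and \eqref{eq:profile}, $a\geq V'/W\geq c/t$ near $0$. Hence $A\to-\infty$ and $ye^A\to0$ as $t\to0$. It follows that $y\geq0$ on $(0,t_0)$. This gives $D\geq0$ and $Z\leq nK=O(t)$ there.

Consider $(t_0,b)$. Near $b$, the function $K$ is bounded, $V'\leq-c$, and $Z\leq CW^{-1/2}$ by Lemma~\ref{lem:Z}. Since $W\leq C(b-t)$, we obtain
\[
a\leq C+\frac{C}{\sqrt W}-\frac cW\leq-\frac{c}{2W}\leq-\frac{c'}{b-t}
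\]
near $b$, for some $c'>0$. Hence $A\to-\infty$ as $t\to b$. Since $y\leq nK$ is bounded above near $b$, it follows that $\limsup_{t\to b}ye^A\leq0$. By monotonicity, $y\leq0$ on $(t_0,b)$. As $V'<0$ there, we again have $D\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
\emph{Step 1: The conformal factor.} Define
\[
U(t):=\exp\left(\frac{1}{2(n-1)}\int_0^tZ\right),\qquad u:=U(\phi)\quad\text{on }\{\phi<b\}.
\]
The function $U$ is strictly increasing and $U=1+O(t^2)$ by Lemma~\ref{lem:D}. By Lemma~\ref{lem:asymptotics}, $u-1$ and $\nabla u$ decay exponentially. By \eqref{eq:gradient} and Lemma~\ref{lem:Z},
\[
\|\nabla\log u\|\leq\frac{(Zw)(\phi)}{2(n-1)}\leq C\qquad\text{on }\{\phi<b\}.
\]
If $\{\phi=b\}$ is non-empty, we integrate this bound along a shortest geodesic to that set and see that $U(b):=\lim_{t\to b}U(t)$ is finite. In any case, $u=U(\phi)\geq1$ is a Lipschitz function on all of $M$, and it is smooth on $\{\phi<b\}$.

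We have
\[
c_n\frac{U'}{U}=\frac{2}{n-2}\,Z,\qquad c_n\frac{U''}{U}=\frac{2}{n-2}\left(Z'+\frac{Z^2}{2(n-1)}\right)=1+\frac{2}{n-2}\,\frac DW,
\]
where the last step is \eqref{eq:Z}. By \eqref{eq:phi} and \eqref{eq:scal}, it follows that on $\{\phi<b\}$,
\begin{equation}\label{eq:Pu}
Pu=\left(v+\frac{2n}{n-2}V\right)u-c_n\left(U''v+U'V'\right)=\frac{2u}{n-2}\,\frac DW\,q,
\end{equation}
where $q=W(\phi)-v$. The right-hand side is non-negative by \eqref{eq:gradient} and Lemma~\ref{lem:D}.

Let $\psi\geq0$ be a test function and let $s<b$ be a regular value of $\phi$. The outward normal derivative of $u$ on the boundary of $\{\phi<s\}$ is non-negative. Therefore
\[
\int_{\{\phi<s\}}\left(c_n\langle\nabla u,\nabla\psi\rangle+\scal u\psi\right)\geq\int_{\{\phi<s\}}\psi\,Pu\geq0.
\]
We let $s\to b$ and recall from Lemma~\ref{lem:basic}(i) that $\{\phi=b\}$ has measure zero. This shows that $Pu\geq0$ on $M$ in the sense of distributions. By Lemma~\ref{lem:pmt}, $u$ is smooth and $Pu=0$, and we may identify $M$ with $\R^n$ so that
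\[
g=\Omega^{-2}\delta,\qquad\Omega:=u^{\frac{2}{n-2}}.
\]

By Lemma~\ref{lem:basic}, $\max\phi>t_0$. Since $D(t_0)>0$, equation \eqref{eq:Pu} shows that $q=0$ on the non-empty set $\{\phi=t_0\}$. If $\max\phi<b$, then Lemma~\ref{lem:comparison} would give $q\equiv0$ on $M$, although $q=W(\phi)>0$ at a maximum point. Hence $\max\phi=b$.

\smallskip
\emph{Step 2: Symmetry.} Let $\partial^2$ denote the Euclidean Hessian. The conformal transformation law $\Ric^\circ=(n-2)\,\Omega^{-1}(\partial^2\Omega)^\circ$ and \eqref{eq:Ric} give
\begin{equation}\label{eq:Omega}
(\partial^2\Omega)^\circ=\frac{\Omega}{n-2}\,(d\phi\otimes d\phi)^\circ\qquad\text{on }\R^n.
\end{equation}
Write $\Omega=\Psi(\phi)$, where $\Psi=U^{2/(n-2)}$ satisfies $\Psi'>0$ on $(0,b)$. Choose a function $\sigma$ on $(0,b)$ with $\sigma'>0$ and
\[
\frac{\sigma''}{\sigma'}=\frac{1}{\Psi'}\left(\Psi''-\frac{\Psi}{n-2}\right).
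\]
On $\{\phi<b\}$, equation \eqref{eq:Omega} then becomes $(\partial^2(\sigma\circ\phi))^\circ=0$. Hence, on the unbounded component $M_0$ of $\{\phi<b\}$,
\[
\sigma\circ\phi=k_2|x|^2+\langle k_1,x\rangle+k_0
\]
for constants $k_0,k_2\in\R$ and $k_1\in\R^n$. As $|x|\to\infty$, the left-hand side tends to $\inf\sigma$, which it never attains. This forces $k_2<0$. After a translation, $\phi$ is therefore a strictly decreasing function of $|x|$ on $M_0$.

Let $\rho\geq0$ be the smallest number with $\{|x|>\rho\}\subseteq M_0$. By continuity, $\phi$ is constant on $\{|x|=\rho\}$. If this constant were less than $b$, then $\{|x|=\rho\}$ would lie in the open set $M_0$. This would contradict the minimality of $\rho$ if $\rho>0$, and $\max\phi=b$ if $\rho=0$. Thus $\phi=b$ on $\{|x|=\rho\}$.

Suppose that $\rho>0$. Both $\phi$ and $\Omega$ attain their maxima on the sphere $\{|x|=\rho\}$, so $d\phi=d\Omega=0$ there. Hence $\partial^2\Omega$ vanishes on vectors tangent to the sphere. By \eqref{eq:Omega}, it is also a multiple of $\delta$, so $\partial^2\Omega=0$ on the sphere. Consequently $\Delta u=0$ there. Now $Pu=0$ and \eqref{eq:scal} give $V(b)=0$, in contradiction to Lemma~\ref{lem:basic}. So $\rho=0$, and the bounce is spherically symmetric.

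\smallskip
\emph{Step 3: The metric.} The set $\{\phi<b\}=\R^n\setminus\{0\}$ is connected and $q$ vanishes somewhere on it. By Lemma~\ref{lem:comparison}, $\|\nabla\phi\|=w(\phi)$ on this set. Hence $g=w^{-2}dt^2+r(t)^2g_{\Sph^{n-1}}$ for some function $r>0$.

Equation \eqref{eq:phi} reads $ww'+(n-1)w^2r'/r=V'$, so $wr'/r=-h$ by \eqref{eq:system}. Thus the level sets of $\phi$ have principal curvatures $h$. By the Gau{\ss} equation and \eqref{eq:Ric}, their unit normal $\nu$ satisfies
\[
\frac N2\left(h^2-\frac1{r^2}\right)=\Ric(\nu,\nu)-\frac12\scal=\frac12w^2-V.
\]
This proves \eqref{eq:metric}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider two bounces with $0\leq\phi<t_1$, which may coincide. Let $b$ be the larger of their maxima. Then $b\in(t_0,t_1)$ by Lemma~\ref{lem:basic}. Theorem~\ref{thm:gradient} provides a single pair $(w,h)$ for which both bounces satisfy \eqref{eq:gradient}. By Theorem~\ref{thm:rigidity}, both are spherically symmetric, and away from their centers both are given by \eqref{eq:metric}. The resulting isometry preserves the scalar fields and extends to the centers.
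\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
Replacing $\phi$ by $-\phi$ if necessary, we may assume $a_3\leq0$. Then $V'<0$ on $(-\infty,0)$. By \eqref{eq:phi}, a bounce cannot have a negative minimum, so $\phi\geq0$. If $V\geq0$ on $(0,\infty)$, there is no bounce by Lemma~\ref{lem:basic}(ii), and there is nothing to prove.

Otherwise, $a_2+a_3t+a_4t^2$ has one positive root if $a_4=0$, and two distinct positive roots if $a_4>0$. So all roots $r_1,\dots,r_d$ of $V$, counted with multiplicity, are real, where $d\leq4$ is the degree of $V$. If $a_4=0$, then $V'$ has exactly one positive root $t_0$, and we put $t_1:=\infty$. If $a_4>0$, then $V'$ has two simple positive roots $t_0<t_1$, and $V'\geq0$ on $[t_1,\infty)$. In both cases, $V'$ has the signs required in Definition~\ref{def:adm}, and every bounce satisfies $\phi<t_1$ by Lemma~\ref{lem:basic}(i).

Away from the roots of $V$, the Cauchy--Schwarz inequality gives
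\[
\frac{V''}{V}-\frac{(V')^2}{V^2}=-\sum_{i=1}^d\frac1{(t-r_i)^2}\leq-\frac1d\,\frac{(V')^2}{V^2}.
\]
Hence $VV''\leq(1-\frac1d)(V')^2\leq\frac34(V')^2$ on $\R$. This implies \eqref{eq:adm} for $n=4$, so Theorem~\ref{thm:main} applies.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with Robinson identities for black holes}
The two squares in \eqref{eq:squares} correspond to those in \cite[Theorem 1.5]{CCLS} for the exponent $p=3$. The tensor $H$ is the analog of the one used by Nozawa, Shiromizu, Izumi, and Yamada~\cite{Nozawa}; its relation to $T$ in vacuum is discussed in \cite[Section 7.3]{CCLS}. In vacuum, the model solution and the weights are explicit, and the divergence theorem relates infinity to the horizon. A bounce has no horizon and no explicit model. The idea of \cite{CCLS} that carries over is to complete the square against the $T$-tensor with coefficients chosen by an ordinary differential equation. This works for every solution of \eqref{eq:system} and in every dimension, which is what makes the sliding in Section~\ref{sec:gradient} possible.

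\subsection{Comparison with stars and solitons}
Conformal applications of the positive mass theorem go back to Bunting and Masood-ul-Alam~\cite{BM}. For fluid stars, Beig and Simon~\cite{BS} and Lindblom and Masood-ul-Alam~\cite{LM} compare the gradient of the lapse with that of a spherical reference model and take the conformal factor from this model. In \cite{LM}, the reference model is moved through a one-parameter family. Both works impose conditions on the equation of state, which play the role of \eqref{eq:adm}. For steady Ricci solitons, a Robinson type identity was found by Brendle~\cite{Brendle}. Recently, Chan and Lai~\cite{CL} combined a scalar curvature comparison with the positive mass theorem to characterize the Bryant soliton.

The difficulties specific to bounces are that $V'$ and $\scal$ change sign, and that the mass vanishes and so cannot select a reference model. We deal with the first in Lemma~\ref{lem:D}, using the degeneration of $w$ at both ends of $(0,b)$. We deal with the second by sliding solutions with $w(0)>0$, which requires no refined asymptotics of $\phi$. The comparison solution is thereby constructed from the bounce, and the existence of a symmetric bounce is not assumed.

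\subsection{The condition on the potential}
With $\kappa=8\pi G$ restored, the last term in \eqref{eq:adm} acquires a factor $\kappa$. For $\kappa=0$, the inequality becomes $(V/V')'\geq\frac{n-2}{2n}$. This is the condition under which Pucci and Serrin~\cite{PS} proved uniqueness of radial ground states in flat space. Gravity thus only weakens the hypothesis. The use of the field as the independent variable in \eqref{eq:system} is familiar from Espinosa's work~\cite{Espinosa}, whose tunneling potential is $V-\frac12w^2$ in our notation.

\subsection{What remains open}
We do not treat potentials that violate \eqref{eq:adm}, several scalar fields, or de Sitter and anti-de Sitter false vacua. For potentials without \eqref{eq:adm}, Theorem~\ref{thm:gradient} still holds, but we cannot control the sign of $D$. Since our argument proves uniqueness together with symmetry, a potential with several symmetric bounces will require a further idea.

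\end{document}
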